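# Linear-Time Tree Containment in Networks with Unstable Components

Claude

*Autonomous unpublished manuscript*

**Abstract**

The NP-hard TREE CONTAINMENT problem asks whether a binary phylogenetic network $N$ contains a subdivision of a binary tree $T$ on the same leaves. Weller solved it in $O(|N|\cdot\min\{|N|,2^k\})$ time when all tree components of $N$ have stable roots, where $k$ is the length of a longest reticulation path. He later gave an $O(3^{t^*}|N||T|)$-time algorithm for all networks, where $t^*$ is the largest number of unstable component roots in a block. We solve the problem in $2^{O(\tau\log\tau)}|N|$ time on every binary network, where $\tau\le t^*$ is the largest number of unstable roots that are "live" at one vertex. With stable roots, this is $O(|N|)$ time regardless of $k$. A second algorithm takes $2^\tau\tau^{O(1)}|N||T|$ time. Lowering its base would give a $(2-\varepsilon)^n$-time algorithm for CNF-SAT with unrestricted clause width. Lowering the exponent $\tau\log\tau$ of the first algorithm would give an almost linear algorithm for ORTHOGONAL VECTORS in logarithmic dimension.

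## 1 Introduction

Hybridization and horizontal gene transfer make the history of a set of species a network, although a single gene is usually still inherited along a tree [12]. A basic test of a proposed network is therefore whether it displays the known gene trees. This test, TREE CONTAINMENT, is NP-hard [15], even for orchard networks [16].

Many tractable cases rest on stability, also called visibility. For reticulation visible networks, cubic and quadratic algorithms [7, 11] were followed by linear ones [10, 20]. Nearly stable networks can also be handled in linear time [9, 20]. Weller [20, Theorem 2] covers both classes by assuming only that every tree vertex with a reticulation parent is stable. His running time is $O(|N|\cdot\min\{|N|,2^k\})$, which is quadratic if $N$ has long reticulation paths. The conference version [21] adds an $O(3^{t^*}|N||T|)$-time algorithm for general networks. Algorithms parameterized by treewidth [13] and scanwidth [14] are known as well, but these widths are unbounded even if all vertices are stable.

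We remove both the stability hypothesis and the dependence on $k$ from Weller's theorem. Our parameter $\tau$ (Definition 1) is zero exactly on his class. It never exceeds $t^*$, and it can be constant while $t^*$ is unbounded. We show the following.

- TREE CONTAINMENT can be solved deterministically in $2^{O(\tau\log\tau)}|N|$ time (Theorem 3), so in linear time whenever $\tau$ is bounded.
- It can also be solved in $2^\tau\tau^{O(1)}|N||T|$ time (Theorem 2).
- The base 2 is optimal unless CNF-SAT can be solved in $(2-\varepsilon)^n$ times a polynomial (Theorem 4).
- A $2^{o(\tau\log\tau)}|N|$-time algorithm would solve ORTHOGONAL VECTORS in dimension $O(\log n)$ in $n^{1+o(1)}$ time (Theorem 5).

We build on the decomposition into tree components of Gunawan et al. [11], on Weller's passage to multi-labeled trees and his greedy placement rule [20], and on his parameterization by unstable roots [21].

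**Preliminaries.** A *network* $N$ is a directed acyclic graph with a single source $r(N)$ of outdegree two. Every other vertex has (indegree, outdegree) equal to $(1,2)$, $(2,1)$ or $(1,0)$. Vertices of indegree two are *reticulations*, and all others are *tree vertices*. The leaves $\mathcal L(N)$ carry distinct labels, with which we identify them. A *tree* is a network without reticulations. In a *multi-labeled* tree, labels may repeat.

We write $u\le v$ if $v$ has a directed path to $u$, possibly of length zero, and $\le_T$ for this order in a tree $T$. The subtree of $T$ rooted at $v$ is $T_v$, and $\mathcal L(T_v)$ is a *cluster* of $T$. A vertex $v$ *dominates* $u$ if it lies on every $r(N)$-$u$-path. It is *stable* if it dominates a leaf, and we then fix one such leaf $c(v)$. The network *displays* $T$ if it contains a subdivision of $T$, respecting labels.

TREE CONTAINMENT (TC)

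**Input:** a network $N$ and a tree $T$ with $\mathcal L(N)=\mathcal L(T)$
**Question:** Does $N$ display $T$?

Note that $|T|=O(|N|)$. Factors such as $\tau^{O(1)}$ and $2^{O(\tau\log\tau)}$ are read as constants for $\tau\le1$.

**Network Decomposition.** An *unstable root* is an unstable tree vertex with a reticulation parent. Let $U$ be the set of unstable roots and $t:=|U|$. Let $t^*$ be the largest number of unstable roots in a block (biconnected component) of $N$.

**Definition 1.** *For $x\in U$, let $d(x)$ be the lowest stable tree vertex that dominates $x$. We call $x$* live *at a tree vertex $u$ if $x\le u\le d(x)$. Let $\Lambda(u)$ be the set of unstable roots that are live at $u$, and put*
$$\Lambda^\circ(u):=\{x\in\Lambda(u): d(x)\ne u\},\qquad \tau:=\max_u|\Lambda(u)|.$$

**Observation 1.** $\tau\le t^*\le t$.

*Proof.* The head of a bridge is a tree vertex that dominates all its descendants, so it is stable. Hence, no $d(x)$-$x$-path contains a bridge. As degrees are at most three, blocks containing cycles are vertex-disjoint. So all of $\Lambda(u)$ lies in one such block, the one containing $u$. □

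We work with the *compression* $D$ of $N$. Its vertices are the tree vertices of $N$. Each arc of $N$ that leaves a tree vertex is extended through reticulations until it meets a tree vertex, and the resulting path becomes an arc of $D$. Thus, $D$ has outdegrees zero and two and may have parallel arcs. Reachability and domination among tree vertices are unchanged, and $U$ is the set of unstable vertices of indegree at least two in $D$.

An *embedding at $u$* is a subtree $E$ of $D$, directed away from its root $u$, whose leaves are leaves of $D$. It *realizes* $v\in V(T)$ if suppressing its vertices of outdegree one yields $T_v$. A *solution* is an embedding at $r(N)$ that realizes $r(T)$. Each reticulation leads to a unique first tree vertex, so arcs of $D$ with distinct heads stand for internally disjoint paths of $N$. Consequently, $N$ displays $T$ if and only if a solution exists.

**Observation 2.** *Let the two arcs leaving $u$ in $D$ end in $u_1$ and $u_2$. Then $\Lambda^\circ(u_i)=\{x\in\Lambda(u):x\le u_i\}$. In particular, $\Lambda(u)=\Lambda^\circ(u_1)\cup\Lambda^\circ(u_2)\cup(\{u\}\cap U)$.*

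*Proof.* The inclusion "$\supseteq$" is immediate. If $x\in\Lambda^\circ(u_i)$, take an $r(N)$-$x$-path through the arc $uu_i$. It contains $d(x)$, and $d(x)>u_i$. Hence, $d(x)\ge u$. □

**Assumptions.** We use a word RAM, with labels given as integers of size $O(|N|)$. Every tree has a fixed left-to-right order. After linear-time preprocessing, lowest common ancestors (LCAs) and ancestor tests in a tree take constant time [4]. Both $D$ and its dominator tree [3] can be computed in linear time, which gives the stable vertices and the maps $c$ and $d$. Observation 2 then gives all sets $\Lambda(u)$, and hence $\tau$, in $O((\tau+1)|N|)$ time.

## 2 Multi-Labeled Tree Containment

Let $P$ be a binary tree. An *upset* is a set of vertices of $P$ that is closed under taking ancestors. We store an upset $A$ as the left-to-right list of its minima, and $\|A\|$ denotes the length of this list. We write ${\uparrow}X$ for the smallest upset containing $X$. For upsets $A$ and $B$, define
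$$A*B:={\uparrow}\{u:\text{one child of $u$ is in $A$ and the other is in $B$}\}.$$
Note that $A*B=B*A\subseteq A\cap B$. Lists of minima are also used for ordered tree inclusion [5].

**Lemma 1.** *Let $A$ and $B$ be upsets.*

*(a) We have $\|A\cup B\|\le\|A\|+\|B\|$. If $A\subseteq B$, then $\|A\|\le\|B\|$.*

*(b) After preprocessing $P$ in $O(|P|)$ time, $A\cup B$ and $A*B$ can be computed in $O(1+\|A\|+\|B\|)$ time.*

*(c) After also preprocessing $B$ in $O(|P|)$ time, $A*B$ can be computed in $O(1+\|A\|)$ time for any $A$.*

*Proof.* (a) A minimum of $A\cup B$ is a minimum of $A$ or of $B$. If $A\subseteq B$, choose a minimum of $B$ below each minimum of $A$. The choices are distinct because the minima of $A$ are pairwise incomparable.

(b) Call a list *ordered* if, of any two incomparable entries, the earlier lies to the left of the later. One scan extracts the minima of an ordered list. To this end, compare each new entry $u$ with the last minimum $z$ found so far. Skip $u$ if $u\ge z$, replace $z$ by $u$ if $u<z$, and append $u$ otherwise. Merging the lists of $A$ and $B$ in preorder gives an ordered list, which settles $A\cup B$.

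For a vertex $a$, let $j_B(a)$ be the lowest proper ancestor of $a$ whose child off the path to $a$ is in $B$, if there is one. Then
$$A*B={\uparrow}\{j_B(a):a\text{ is a minimum of }A\}.$$
Since $j_B(a)>a$, listing these vertices in the order of $a$ gives an ordered list. Moreover, $j_B(a)$ is the lowest LCA of $a$ with a minimum of $B$ that is incomparable to $a$. It is attained by the nearest such minimum on the left of $a$ or by the nearest one on the right. Both move monotonically through the list of $B$ as $a$ moves through the list of $A$.

(c) Tabulate $j_B$ top-down. If the sibling of $a$ is in $B$, then $j_B(a)$ is the parent of $a$. Otherwise, $j_B(a)$ is inherited from the parent. □

We first treat multi-labeled trees, where the counting argument of the next section appears in its simplest form. The recurrence is that of [20, Lemma 1], but the running time no longer depends on how often a label occurs.

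**Theorem 1.** *Whether a multi-labeled tree $P$ displays a tree $T$ can be decided in $O(|P|+|T|)$ time.*

*Proof.* Let $A(v)$ be the upset of all $u$ such that $P_u$ displays $T_v$. For a leaf $v$, its minima are the leaves labeled $v$. If $v$ has children $v_1,v_2$, then $A(v)=A(v_1)*A(v_2)$, so Lemma 1(a) gives
$$\|A(v)\|\le\tfrac12\big(\|A(v_1)\|+\|A(v_2)\|\big).$$
Thus, $\mu:=\sum_v\|A(v)\|$ satisfies $\mu\le|P|+\mu/2$, that is, $\mu\le2|P|$. By Lemma 1(b), all $A(v)$ can be computed in $O(|P|+|T|)$ time. □

## 3 Tree Containment in Networks

To join two embeddings, we must know that they are disjoint. We show that it suffices to record the live vertices they use.

**Definition 2.** *An embedding $E$ at $u$ is* proper *if $c(s)\in\mathcal L(E_s)$ for every stable vertex $s$ of $E$. Its* cost *is $V(E)\cap\Lambda^\circ(u)$. A pair $(v,S)$ is* valid *at $u$ if some proper embedding at $u$ realizes $v$ and has cost $S$.*

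Every solution is proper and contains all stable vertices. Since $\Lambda^\circ(r(N))=\varnothing$, the network displays $T$ if and only if $(r(T),\varnothing)$ is valid at $r(N)$. At a leaf $\ell$, only $(\ell,\varnothing)$ is valid.

Let the arcs leaving $u$ end in $u_1$ and $u_2$, and let $\sqcup$ denote disjoint union. We say that $(v,S)$ is *offered* to $u$ if

1. it is valid at $u_1$ or at $u_2$, or
2. $v$ has children $v_1,v_2$ (in some order) and $S=S_1\sqcup S_2$, where $(v_i,S_i)$ is valid at $u_i$ for $i=1,2$.

**Lemma 2.** *The pairs valid at a non-leaf $u$ are exactly the pairs $(v,(S\cup\{u\})\cap\Lambda^\circ(u))$ such that $(v,S)$ is offered to $u$ and, if $u$ is stable, $c(u)\le_Tv$.*

*Proof.* Deleting $u$ from a proper embedding at $u$ leaves one or two disjoint proper embeddings. By Observation 2, their costs are their intersections with $\Lambda(u)$. So every valid pair has the stated form.

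For the converse, we attach the embeddings that witness the offer to $u$. We only need to check that the two witnesses $E_1,E_2$ in case 2 are disjoint. They share no stable vertex $s$, since they would then share the leaf $c(s)$. Suppose that they share some vertex, and let $z$ be a maximal one. By maximality, the two $u$-$z$-paths through $E_1$ and $E_2$ end in different arcs. Hence, $z\in U$.

Prepend the same $r(N)$-$u$-path to both of these paths. Both results contain the stable vertex $d(z)$, which cannot lie in both $E_1$ and $E_2$. So $d(z)\ge u$ and $z\in\Lambda(u)$. Observation 2 now gives $z\in S_1\cap S_2$, a contradiction. □

**Theorem 2.** *TREE CONTAINMENT can be solved in $2^\tau\tau^{O(1)}|N||T|$ time.*

*Proof.* For all $u$ bottom-up and all $v$, compute the family of sets $S$ such that $(v,S)$ is valid at $u$, using Lemma 2. Case 2 consists of two subset convolutions over the ground set $\Lambda(u)$. The convolution $S\mapsto\sum_{S=S_1\sqcup S_2}f(S_1)g(S_2)$ of two $0/1$-valued functions on the subsets of an $m$-element set can be computed in $2^mm^{O(1)}$ time [6]. □

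To reach linear time, we must avoid most pairs $(u,v)$. The next lemma allows a stable vertex to keep just one pair for each cost. It extends the argument behind rule (PP 1) of [20].

**Lemma 3.** *If $N$ displays $T$, then some solution $E$ has the following property. Whenever $s$ is stable and $E_s$ realizes $v$ with cost $S$, no pair $(w,S)$ with $w>_Tv$ is valid at $s$.*

*Proof.* List the stable vertices as $s_1,s_2,\dots$, with ancestors before descendants. Choose a solution $E$ that maximizes $(|\mathcal L(E_{s_1})|,|\mathcal L(E_{s_2})|,\dots)$ lexicographically. Suppose that $E_s$ realizes $v$ with cost $S$, and that a proper embedding $F$ at $s$ realizes some $w>_Tv$ with cost $S$.

Let $W$ be the $r(N)$-$s$-path of $E$. Let $E^-$ be the union of $W$ and the paths of $E$ from $r(N)$ to the leaves outside $\mathcal L(T_w)$. Then $E^-$ meets $E_s$ only in $s$, and $s$ is a leaf of $E^-$. We claim that
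$$\mathcal L(E_z)\cap\mathcal L(T_w)=\varnothing\quad\text{for all }z\in V(E^-)\setminus V(W).\tag{1}$$
Indeed, $\mathcal L(E_z)$ is a cluster of $T$ with a leaf outside $\mathcal L(T_w)$. If it met $\mathcal L(T_w)$, it would contain $\mathcal L(T_w)$ and hence $c(s)$. Then $z$ would lie on the $r(N)$-$c(s)$-path of $E$, that is, on $W$ or in $E_s$. Both are impossible.

Next, we show that $E^-$ and $F$ share only $s$. Any other common vertex $z$ is below $s$, so it is not on $W$. It is unstable, since otherwise $c(z)$ would contradict (1). Choose such a $z$ maximal. As $s$ is a leaf of $E^-$, the arcs entering $z$ in $E^-$ and in $F$ differ, so $z\in U$.

The $r(N)$-$z$-path of $E^-$ contains $d(z)$ and avoids $s$. Being stable, $d(z)$ is therefore not in $F$. But $d(z)$ also lies on the path that follows $W$ and then $F$ to $z$. Hence, $d(z)>s$ and $z\in\Lambda^\circ(s)$. This gives $z\in S\subseteq V(E_s)$, although $E^-$ meets $E_s$ only in $s$.

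After suppression, $E^-$ is the tree $T$ with $T_w$ replaced by the leaf $s$. Thus, $E^-\cup F$ is a solution. A stable vertex listed before $s$ is not in $F$, so it is in $E^-$. It loses no leaves if it is on $W$, and by (1) it keeps its subtree otherwise. Since $s$ gains leaves, this contradicts the choice of $E$. □

**Pieces.** Call the stable vertices of $D$ and the members of $U$ *heads*. All other vertices are unstable and have indegree one. The *piece* $P_h$ of a non-leaf head $h$ consists of $h$ and all non-heads that $h$ reaches through non-heads. Each arc from one of these vertices to a head $g$ is made to end in a new leaf labeled $g$.

The piece is a multi-labeled binary tree. Every arc of $D$ belongs to exactly one piece, so $\sum_h|P_h|=O(|N|)$. A leaf of a piece is *solid* if its label is stable and *wild* if its label is in $U$. By Observation 2, each label $g$ in $P_h$ satisfies $\Lambda^\circ(g)\subseteq\Lambda(h)\setminus\{h\}$.

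For each head $g$, we will compute a set $\mathrm{Tab}(g)$ of pairs valid at $g$. For stable $g$, it holds at most one pair per cost. For $g\in U$, it can be too large to read at every wild leaf labeled $g$. We therefore describe the use of wild leaves by patterns, which do not refer to particular vertices of $T$.

**Definition 3.** *A* pattern *over $K\subseteq U$ is an ordered binary tree, possibly a single vertex, whose leaves carry pairs $(y,C)$ with $y\in C\subseteq K$, the sets $C$ being pairwise disjoint. A vertex $v$ of $T$* matches *the one-leaf pattern $(y,C)$ if $(v,C)\in\mathrm{Tab}(y)$. It matches a pattern $(p_1,p_2)$ if its left child matches $p_1$ and its right child matches $p_2$.*

For each $x\in U$, we also compute a set $\mathrm{Pat}(x)$ of pairs $(p,S)$. In each of them, $S\subseteq\Lambda(x)$ and $p$ is a pattern over $S$.

**The Algorithm.** We process the heads in the order in which a depth-first search of $D$ from $r(N)$ finishes them. Thus, descendants come first. For a leaf $\ell$, we put $\mathrm{Tab}(\ell):=\{(\ell,\varnothing)\}$.

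Let $h$ be any other head, and let $K:=\Lambda(h)\setminus\{h\}$. For $S\subseteq K$, patterns $p$ over $K$ and $v\in V(T)$, define two kinds of upsets of $P_h$. The upset $B(p,S)$ is the union of

- ${\uparrow}\{\text{wild leaves whose label $x$ has }(p,S)\in\mathrm{Pat}(x)\}$ and
- if $p=(p_1,p_2)$, all $B(p_1,S_1)*B(p_2,S_2)$ with $S=S_1\sqcup S_2$.

By induction, $B(p,S)\ne\varnothing$ implies that $p$ is a pattern over $S$, and in particular that $S\neq\varnothing$.

A *seed* of $(v,S)$ is a solid leaf whose label $g$ has $(v,S)\in\mathrm{Tab}(g)$. The upset $A(v,S)$ is the union of ${\uparrow}\{\text{seeds of }(v,S)\}$ and, if $v$ has children $v_1,v_2$, of the following products for all $S=S_1\sqcup S_2$:

- $A(v_1,S_1)*A(v_2,S_2)$,
- $A(v_1,S_1)*B(p,S_2)$ for each $p$ matched by $v_2$, and
- $B(p,S_1)*A(v_2,S_2)$ for each $p$ matched by $v_1$.

If $h\in U$, we put
$$\begin{aligned}\mathrm{Tab}(h)&:=\{(v,S\cup\{h\}):A(v,S)\ne\varnothing\},\\ \mathrm{Pat}(h)&:=\{(p,S\cup\{h\}):B(p,S)\ne\varnothing\}\cup\{((h,C),C):h\in C\subseteq\Lambda(h)\}.\end{aligned}$$

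If $h$ is stable, let $Y(h)$ consist of the vertices of $T$ that are between $0$ and $\tau$ levels above a vertex occurring in some $\mathrm{Tab}(y)$ with $d(y)=h$. Call $(v,S)$ a *candidate* if $c(h)\le_Tv$ and

- $A(v,S)\ne\varnothing$, or
- $v\in Y(h)$ and $v$ matches some $p$ with $B(p,S)\ne\varnothing$.

Among the pairs $(v,S\cap\Lambda^\circ(h))$ obtained from candidates, $\mathrm{Tab}(h)$ keeps for each cost the one with the highest $v$. This is well defined, as all these $v$ are ancestors of $c(h)$.

We accept if and only if $(r(T),\varnothing)\in\mathrm{Tab}(r(N))$.

**Lemma 4.** *The algorithm accepts if and only if $N$ displays $T$.*

*Proof.* "$\Rightarrow$": We show by induction over the heads that all pairs in $\mathrm{Tab}(h)$ are valid at $h$. For $h\in U$, we also show that $(v,S)$ is valid at $h$ whenever $(p,S)\in\mathrm{Pat}(h)$ and $v$ matches $p$.

Say that a pair *holds* at a leaf of $P_h$ if it is valid at its label, and that it holds at an inner vertex if it is offered to that vertex. By Lemma 2, offered and valid pairs coincide at inner vertices other than $h$. So a pair that holds at a vertex also holds at its parent. Moreover, pairs $(v_1,S_1)$ and $(v_2,S_2)$ that hold at the two children of a vertex combine as in case 2.

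Following the definitions, $(v,S)$ therefore holds throughout $B(p,S)$ if $v$ matches $p$, and it holds throughout $A(v,S)$. A non-empty upset contains $h$, so Lemma 2 gives the claim. For the entries $((h,C),C)$, the claim is just the validity of $\mathrm{Tab}(h)$.

"$\Leftarrow$": Let $E$ be as in Lemma 3. For $u\in V(E)$, let $E_u$ realize $v_u$ with cost $S_u$. We prove the following for all heads $h$ of $E$, in the order of processing.

- If $h$ is stable, then $(v_h,S_h)\in\mathrm{Tab}(h)$.
- If $h\in U$, then $(p,S_h)\in\mathrm{Pat}(h)$ for some $p$ matched by $v_h$.

For $h=r(N)$, this says that the algorithm accepts. For leaves, it is clear.

Let $h$ be a non-leaf head of $E$. The arcs of $E$ in $P_h$ form a subtree $Q$ rooted at $h$. Assign to each vertex $a\neq h$ of $Q$ the pair $(v_a,S_a)$, where a leaf takes the pair of its label. Assign to $h$ the pair $(v_h,S^*)$ with $S^*:=V(E_h)\cap K$. By Observation 2, a vertex with one child in $Q$ has the same pair as this child. The pair of a vertex with two children in $Q$ arises from theirs as in case 2.

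Induction along $Q$ now shows the following for every vertex $a$ of $Q$, with assigned pair $(v,S)$. If $Q_a$ has a solid leaf, then $a\in A(v,S)$. Otherwise, $a\in B(p,S)$ for some $p$ matched by $v$. For the latter, note that two patterns over disjoint sets can be joined to a pattern in either order.

Suppose that $h\in U$, so $S_h=S^*\cup\{h\}$. If $Q$ has a solid leaf, then $(v_h,S_h)\in\mathrm{Tab}(h)$, and $v_h$ matches the pattern $(h,S_h)$. Otherwise, the pattern found above is the required one.

Suppose that $h$ is stable, so $c(h)\le_Tv_h$. We claim that $(v_h,S^*)$ is a candidate. This is clear if $Q$ has a solid leaf. Otherwise, $v_h$ matches some $p$ with $B(p,S^*)\neq\varnothing$. As $p$ has at most $\tau$ leaves, some leaf $(y,C)$ of $p$ is matched by a vertex $w\ge_Tc(h)$ at most $\tau$ levels below $v_h$. Then $(w,C)$ is valid at $y$, so $c(h)\le y<h$. Since $h$ dominates $c(h)$, it also dominates $y$. Together with $y\in\Lambda(h)$, this gives $d(y)=h$. Hence, $v_h\in Y(h)$, proving the claim.

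Finally, $S^*\cap\Lambda^\circ(h)=S_h$, and by the choice of $E$ no higher vertex is valid at $h$ with cost $S_h$. So $(v_h,S_h)$ is kept. □

It remains to bound the running time. Call a quantity *small* if it is $2^{O(\tau\log\tau)}$. Products of constantly many small quantities are small. A pattern over $K$ is determined by its shape, by the leaf (if any) to which each element of $K$ belongs, and by the choice of $y$ at each leaf. So there are at most $4^\tau(\tau+1)^\tau\tau^\tau$ patterns over $K$, and they can be listed and looked up in small time.

Matching a pattern needs access to the tables $\mathrm{Tab}(y)$. Hashing would provide this in expected time. The next lemma does it deterministically.

**Lemma 5.** *At a total cost of a small multiple of $|N|+\sum_{y\in U}|\mathrm{Tab}(y)|$, we can ensure the following. While $h$ is processed, "$(w,C)\in\mathrm{Tab}(y)$?" can be answered in small time for every $y\in\Lambda(h)\setminus\{h\}$.*

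*Proof.* Color $U$ with $\tau$ colors so that each $x$ differs in color from all other members of $\Lambda(d(x))$. To do so, visit the stable vertices $s$ top-down. Give the vertices $x$ with $d(x)=s$ distinct colors that do not occur in $\Lambda^\circ(s)$. This is possible as $|\Lambda(s)|\le\tau$.

A vertex $y\in U$ *opens* once it has been processed and *closes* once $d(y)$ has been processed. Keep a stack for each color and each $w\in V(T)$. When $y$ opens, for each $w$ occurring in $\mathrm{Tab}(y)$, push the record $(y,\{C:(w,C)\in\mathrm{Tab}(y)\})$ onto the stack of $w$ and the color of $y$. Remove these records when $y$ closes.

Suppose that $x$ opens while a vertex $y$ of the same color is open. By domination, $y$ is finished during the depth-first call of $d(y)$. Hence, so is $x$. Thus, $d(x)$ and $d(y)$ are both on the search path to $x$. If $d(y)\le d(x)$, then $x\in\Lambda(d(y))$, contradicting the coloring. So $d(x)<d(y)$, and $x$ closes before $y$. In particular, records are only ever removed from the top of a stack.

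Further, any head $h$ processed while $x$ is open is finished during the call of $d(x)$, so $h\le d(x)$. If $y$ were live at $h$, it would be live at $d(x)$, again contradicting the coloring.

Therefore, while $h$ is processed, each $y\in\Lambda(h)\setminus\{h\}$ is the most recently opened of the open vertices of its color. Its record for $w$, if it has one, is on top of the stack. □

**Lemma 6.** *Given the queries of Lemma 5, a non-leaf head $h$ can be processed in time at most a small multiple of $|P_h|+\sum_{y:\,d(y)=h}|\mathrm{Tab}(y)|$. Moreover, $|\mathrm{Tab}(h)|$ is at most a small multiple of $|P_h|$.*

*Proof.* Write $P:=P_h$. The number of upsets $B(p,S)$ is small. We compute each of them, and preprocess it as in Lemma 1(c), in a small multiple of $|P|$ time.

*The total size of the upsets $A(v,S)$.* Let $\mu(S):=\sum_{v\in V(T)}\|A(v,S)\|$. For fixed $S$, each solid leaf is a seed of at most one pair $(v,S)$. For $S=\varnothing$, the only product that can be non-empty is $A(v_1,\varnothing)*A(v_2,\varnothing)$. As in Theorem 1, this gives $\mu(\varnothing)\le|P|+\mu(\varnothing)/2$, so $\mu(\varnothing)\le2|P|$.

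For $S\ne\varnothing$, we use the following fact.
$$\text{Every non-empty product in }A(v,S)\text{ is contained in some }A(v_i,S')\text{ with }S'\subsetneq S.\tag{2}$$
Indeed, at least one of $S_1,S_2$ is a proper subset of $S$, and a factor $B(p,S_j)$ is empty unless $S_j\ne\varnothing$. By Lemma 1(a),
$$\mu(S)\le|P|+\sum_{S'\subsetneq S}\mu(S').$$
Induction on $j=|S|$ yields $\mu(S)\le2(j+1)^j|P|$, because
$$1+2\sum_{i<j}\binom ji j^i=1+2\big((j+1)^j-j^j\big)\le2(j+1)^j.$$
So $\sum_S\mu(S)$ is at most a small multiple of $|P|$.

*Finding the non-empty upsets.* One left-to-right scan of the leaves of $P$ gives the sorted seed lists. We store them in an array indexed by $V(T)$, which is allocated once and cleaned after use. At most $2^\tau|P|$ vertices of $T$ receive a seed. Let $Z_0$ be the smallest set that contains these vertices and contains every vertex whose two children are in $Z_0$. Each added vertex has two children in $Z_0$, so $|Z_0|\le2^{\tau+1}|P|$.

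If $A(v,\varnothing)\neq\varnothing$, then $v\in Z_0$. By (2) and induction on $|S|$, if $A(v,S)\ne\varnothing$, then $v$ is between $0$ and $|S|$ levels above a vertex of $Z_0$. Let $Z$ be the set of vertices between $0$ and $\tau$ levels above $Z_0$. Then $|Z|\le(\tau+1)|Z_0|$, and we find $Z_0$ and $Z$ within the time bound by marking upwards from the vertices with seeds.

*Evaluation.* Traverse the forest induced by $Z$ bottom-up, treating $A(v,S)$ as empty for $v\notin Z$. Each $v\in Z$ needs a small number of matching tests, products and unions. A matching test takes small time. For a product of two $A$-sets we use Lemma 1(b), and for a product with a $B$-set we use Lemma 1(c). Each product or partial union is a subset of the final $A(v,S)$, so its list has length at most $\|A(v,S)\|$. The total time is thus a small multiple of $|Z|+\sum_S\mu(S)$.

Finally, $|\mathrm{Tab}(h)|\le2^\tau\max\{1,|Z|\}$. For stable $h$, we also test each vertex of $Y(h)$ in small time, and $|Y(h)|\le(\tau+1)\sum_{y:\,d(y)=h}|\mathrm{Tab}(y)|$. □

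Each $y\in U$ contributes to the sum in Lemma 6 for just one head, and $\sum_h|P_h|=O(|N|)$. Lemmas 4 to 6 therefore give our main result.

**Theorem 3.** *TREE CONTAINMENT can be solved deterministically in $2^{O(\tau\log\tau)}|N|$ time.*

**Corollary 1.** *TREE CONTAINMENT can be solved in $O(|N|)$ time on every class of networks with bounded $\tau$. This includes all networks in which every tree vertex with a reticulation parent is stable, whatever the length of their reticulation paths.*

## 4 Lower Bounds

We give two reductions. In both, we describe the compression $D$, which will have no parallel arcs. A network $N$ of size $O(|D|)$ with compression $D$ is obtained by placing a path of $m-1$ reticulations above each vertex of indegree $m\ge2$.

Write $\mathrm{cat}(Q_1,\dots,Q_m)$ for the caterpillar $(\cdots((Q_1,Q_2),Q_3)\cdots,Q_m)$, with $\mathrm{cat}(Q_1)=Q_1$. Its inner vertices are new. If an argument names an existing vertex, then the corresponding arc ends in that vertex. Both reductions have the form
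$$T=\mathrm{cat}(z,(z',z''),T_1,\dots,T_n),\qquad D=\mathrm{cat}(z,(z',z''),G_1,\dots,G_m),$$
where the leaf $z$ is used nowhere else. We call the path of $D$ from the root to $z$ the *spine*. A *fan* on a set $X$ of leaves is the root of a caterpillar whose arguments are $z'$, $z''$ and the members of $X$. The leaves $z'$ and $z''$ only serve to give every fan outdegree two.

Every solution contains the spine, and the subtrees hanging off it must be those of $T$, in order. This gives the following.

**Observation 3.** *$N$ displays $T$ if and only if there are indices $i_1<\dots<i_n$ and pairwise disjoint embeddings $E_1,\dots,E_n$ such that $E_j$ is an embedding at the root of $G_{i_j}$ that realizes the root of $T_j$.*

**Lemma 7.** *Let $\mathcal F_1,\dots,\mathcal F_m$ be non-empty set families, where all sets in $\mathcal F_g$ have the same size $p_g\ge1$. Suppose that, for each $g$, at most $\omega$ elements occur both in some $\mathcal F_i$ with $i\le g$ and in some $\mathcal F_j$ with $j\ge g$. In polynomial time, we can construct $(N,T)$ with $\tau\le\omega$ such that $N$ displays $T$ if and only if there are pairwise disjoint sets $S_1\in\mathcal F_1,\dots,S_m\in\mathcal F_m$.*

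*Proof.* Let $n:=m$. For each $g$, write $p:=p_g$ and $M:=|\mathcal F_g|$, and put
$$T_g:=\mathrm{cat}(\ell_{g,0},\ell_{g,1},\dots,\ell_{g,p},\gamma_{g,1},\dots,\gamma_{g,M}).$$
For each element $e$, create a fan $y_e$ on all $\ell_{g,i}$ such that $i\ge1$ and $e$ occurs in $\mathcal F_g$. For each $S=\{e_1,\dots,e_p\}\in\mathcal F_g$, create
$$O_{g,S}:=\mathrm{cat}(\ell_{g,0},y_{e_1},\dots,y_{e_p},\gamma_{g,1},\dots,\gamma_{g,M}).$$
Let $G_g:=\mathrm{cat}(O_{g,S}:S\in\mathcal F_g)$.

Given disjoint sets $S_g$, embed $T_g$ along $O_{g,S_g}$, routing $y_{e_i}$ to $\ell_{g,i}$. These embeddings are disjoint.

Conversely, let $E_g$ be as in Observation 3, where necessarily $i_g=g$. Let $a$ be the branching vertex of $E_g$ with $\mathcal L((E_g)_a)=\{\ell_{g,0},\dots,\ell_{g,p}\}$. It has at least $M$ proper ancestors in $E_g$, so it is not among the $M-1$ inner vertices of the outer caterpillar of $G_g$. It reaches $\ell_{g,0}$, which no fan does. Hence, $a$ is an inner vertex of some $O_{g,S}$.

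Every cluster of $T_g$ with two or more leaves contains $\ell_{g,0}$, so a fan in $E_g$ carries only one leaf. Thus, $E_g$ uses all $p$ fans $y_e$ with $e\in S$. Choosing $S_g:=S$ gives disjoint sets.

Only fans can be unstable roots. Let $s_g$ be the spine vertex at which $G_g$ is attached. It dominates $z$, so it is stable. If $e$ first occurs in $\mathcal F_i$ and last in $\mathcal F_j$, then $s_j$ dominates $y_e$. So $y_e$ can be live only at itself and at $s_g$ or the new vertices of $G_g$, for $i\le g\le j$. Hence, $\tau\le\omega$. □

For example, the families $\mathcal F_g=\{\{g\},\{g+1\}\}$ give a network with $\tau\le2$ in which the unstable roots $y_2,\dots,y_m$ lie in one block. So $t^*$ is not bounded by any function of $\tau$.

The next proof uses the grouping of variables familiar from [17].

**Theorem 4.** *Suppose that TREE CONTAINMENT can be solved in $(2-\varepsilon)^\tau|N|^{O(1)}$ time for some $\varepsilon\in(0,1)$. Then, for some $\varepsilon'>0$, satisfiability of CNF formulas with $n$ variables and $m$ clauses of any width can be decided in $(2-\varepsilon')^n(n+m)^{O(1)}$ time.*

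*Proof.* Fix a large even constant $b$, and let $\beta:=b-\lceil\log_2(b+1)\rceil$, so that $\binom b{b/2}\ge2^\beta$. Split the variables into $q:=\lceil n/\beta\rceil$ groups of size at most $\beta$. We may assume $q\ge2$. Encode the assignments $\alpha$ of a group by distinct sets $\phi(\alpha)\subseteq\{1,\dots,b\}$ of size $b/2$.

Take disjoint copies $R_{i,j}$ of $\{1,\dots,b\}$ for $1\le i\le q$ and $0\le j\le m$. Take further elements $f^0_{i,j},f^1_{i,j}$ for $0\le i\le q$ and $1\le j\le m$. We create a family for each clause $j$ and group $i$, ordered lexicographically by $(j,i)$.

For an assignment $\alpha$ of group $i$ and a bit $e$, let $e':=1$ if $e=1$ or $\alpha$ satisfies clause $j$, and $e':=0$ otherwise. We require $e=0$ if $i=1$, and $e'=1$ if $i=q$. For each such choice of $\alpha$ and $e$, family $(j,i)$ contains the set consisting of

- the copy of $\phi(\alpha)$ in $R_{i,j-1}$,
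- the complement of $\phi(\alpha)$ in $R_{i,j}$, and
- the elements $f^e_{i-1,j}$ and $f^{1-e'}_{i,j}$.

Sets from families $(j,i)$ and $(j+1,i)$ are disjoint exactly if they use the same $\alpha$. Sets from $(j,i)$ and $(j,i+1)$ are disjoint exactly if the bit $e$ of the second is the bit $e'$ of the first. No other two families share elements. So a disjoint choice exists if and only if the formula is satisfiable.

All families are non-empty, and all sets have size $b+2$. The elements counted at family $(j,i)$ in Lemma 7 lie in $R_{i',j-1}$ for $i'\ge i$, in $R_{i',j}$ for $i'\le i$, or among four $f$-elements. Hence,
$$\tau\le b(q+1)+4\le(b/\beta)\,n+2b+4.$$
As $b/\beta\to1$, we can choose $b$ such that $(2-\varepsilon)^{b/\beta}<2$. □

In ORTHOGONAL VECTORS (OV), we are given two sets $\mathcal A,\mathcal B$ of $n$ Boolean vectors each, and we ask whether some $a\in\mathcal A$ and $b\in\mathcal B$ have inner product zero. Trade-offs of the following kind between a parameter and the polynomial factor were introduced in [1]. Encoding data in permutations is in the spirit of [18].

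**Theorem 5.** *Let $\eta\ge1$, and suppose that TREE CONTAINMENT can be solved in $2^{o(t\log t)}|N|^\eta$ time. Then, for every constant $\kappa$, OV in dimension $\lceil\kappa\log n\rceil$ can be solved in $n^{\eta+o(1)}$ time. The same holds with $t^*$ or $\tau$ in place of $t$.*

*Proof.* Let $\delta$ be the dimension, and let $n$ be large. After padding with zeros, cut each vector into $q$ segments of $\lfloor\frac12\log_2\delta\rfloor$ bits, where $q=O(\delta/\log\delta)$. A segment takes at most $\sqrt\delta$ values. Partition $\mathcal A$ according to the multiset of segments. This gives at most $(q+1)^{\sqrt\delta}=n^{o(1)}$ classes, which we treat separately.

Fix a class $\mathcal A'$ with multiset $\sigma_1,\dots,\sigma_q$. Each $a\in\mathcal A'$ has a permutation $\pi_a$ such that its $i$th segment is $\sigma_{\pi_a(i)}$. Let $\mathcal B=\{b_1,\dots,b_n\}$, and put
$$T_j:=(K_{j,1},K_{j,2}),\qquad K_{j,e}:=\mathrm{cat}(\ell_{j,e,0},\dots,\ell_{j,e,q}).$$
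For $e\in\{1,2\}$, let $y_{e,0}$ be a fan on all leaves $\ell_{j,e,0}$. For $1\le g\le q$, let $y_{e,g}$ be a fan on all $\ell_{j,e,i}$ such that $i\ge1$ and $\sigma_g$ is orthogonal to the $i$th segment of $b_j$. For $a\in\mathcal A'$, put
$$O_a:=(C_{a,1},C_{a,2}),\qquad C_{a,e}:=\mathrm{cat}(y_{e,0},y_{e,\pi_a(1)},\dots,y_{e,\pi_a(q)}).$$
Let $y^*$ be the root of $\mathrm{cat}(O_a:a\in\mathcal A')$.

*Claim: some embedding at $y^*$ realizes the root of $T_j$ if and only if $b_j$ is orthogonal to some $a\in\mathcal A'$.*

If $a$ is orthogonal to $b_j$, use $O_a$, routing $y_{e,0}$ to $\ell_{j,e,0}$ and $y_{e,\pi_a(i)}$ to $\ell_{j,e,i}$.

Conversely, consider such an embedding. Every cluster of $T_j$ with two or more leaves contains $\ell_{j,e,0}$ and $\ell_{j,e,1}$ for some $e$, and no fan reaches both. So each fan carries at most one leaf. The first branching vertex therefore lies in some $O_a$ or on the outer caterpillar. In either case, one of its two branches starts at a vertex of some $O_a$ and realizes the root of some $K_{j,e}$.

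This branch needs all $q+1$ fans $y_{e,g}$, so it contains all of $C_{a,e}$. The leaf $\ell_{j,e,0}$ is carried by $y_{e,0}$. Comparing the two caterpillars shows that $y_{e,\pi_a(i)}$ carries $\ell_{j,e,i}$ for all $i\ge1$. Thus, $a$ is orthogonal to $b_j$, and the claim follows.

Let $W_j$ stand for a copy of $T_j$ with new inner vertices and the original leaves. Take $G_1,\dots,G_{3n-2}$ to be
$$y^*,W_2,W_1,\quad y^*,W_3,W_2,\quad\dots,\quad y^*,W_n,W_{n-1},\quad y^*.$$
Thus, $W_j$ occurs at position $3j-4$ if $j\ge2$, and at position $3j$ if $j<n$.

If $y^*$ can realize the root of $T_j$, apply Observation 3 with $i_g=3g$ for $g<j$, with $i_j=3j-2$, and with $i_g=3g-4$ for $g>j$. Otherwise, each $T_j$ must use a copy $W_j$. This forces $i_1=3,\ i_2=6,\ \dots,\ i_{n-1}=3n-3$, which leaves no position for $T_n$. So $N$ displays $T$ if and only if $\mathcal A'$ and $\mathcal B$ contain an orthogonal pair.

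Only the fans and $y^*$ can be unstable roots, so $\tau\le t^*\le t\le2q+3$. Since $q\log q=O(\log n)$ and $|N|=O(nq^2)$, each class is decided in $n^{\eta+o(1)}$ time. □

Theorems 4 and 5 are unconditional reductions, but reading them as lower bounds needs care. The subexponential algorithms for $k$-SAT with fixed $k$ announced in 2026 (see [19]) refute the Exponential Time Hypothesis and the bounded-width form of its strong version. Theorem 4 relies only on the strong hypothesis for unrestricted clause width, which to our knowledge is still open.

For Theorem 5, the best bound we know for OV in dimension $\kappa\log n$ is $n^{2-1/O(\log\kappa)}$ [2, 8]. Any $\eta<2$ would improve on it for all large $\kappa$. However, the hardness of this problem was usually derived from the bounded-width hypothesis [22], so it must now be regarded as an assumption of its own.

## 5 Conclusion

TREE CONTAINMENT takes linear time on binary networks whenever boundedly many unstable roots are live at each vertex. In general, it can be solved in time
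$$\min\{2^{O(\tau\log\tau)},\ 2^\tau\tau^{O(1)}|T|\}\cdot|N|.$$
The base 2 is optimal if CNF-SAT with unrestricted clause width needs essentially $2^n$ time.

Two questions remain open. The first is whether $2^{O(\tau)}|N|$ time is possible. We have shown only that this would give an almost linear algorithm for OV in every logarithmic dimension. The second is whether the base 2 can be lowered for the larger parameters $t^*$ and $t$, to which Theorem 4 does not apply.
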